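\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Reconfiguration of Connected Graph Partitions via Sliding Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markov chains for redistricting walk on the \textbf{$k$-district maps} of a graph, that is, on the partitions of its vertices into $k$ connected parts. Their most basic step, a \textbf{switch}, transfers one vertex between two parts. Akitaya et al.\ determined when switches connect all $k$-district maps of a connected graph with $n$ vertices. The heart of their result is that $O(kn)$ switches suffice between any two \textbf{shrinkable} maps, in which each part can be reduced to one vertex. We give a short, self-contained proof of this theorem and of the resulting characterization. We choose a root in each district, connect maps with equal roots by induction on $k$, and slide the roots along one fixed spanning tree. The proof needs no SPQR trees, no normal form on the block tree, and no separate treatment of biconnected graphs. It gives the bound $18(k-1)(n-k)$, whose order is worst-case optimal for all $k$.
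\end{abstract}

\section{Introduction}
\label{sec:intro}

One way to test an electoral map for gerrymandering is to compare it with random maps of the same territory. The territory is modeled by the adjacency graph of its precincts, a map by a partition of this graph into connected districts, and random maps are generated by repeated local changes~\cite{FHIT}. For such a method, it matters which maps can be reached from a given one.

Akitaya et al.~\cite{A} studied this question for switches, which change the district of a single vertex. The $k$-district maps of a graph $G$ and the switches between them form the \textbf{switch graph} $\Gamma_k(G)$. There is an evident obstruction to its connectedness: a district that contains two leaf blocks of $G$ can never give them up. The main theorem of~\cite{A} says that all maps free of this obstruction lie in one component, of diameter $O(kn)$. Its proof first handles biconnected graphs with SPQR trees. For general graphs, a three-phase algorithm on the block tree brings a map into a ``pseudo-canonical'' form with three types of blocks. A further procedure equalizes the numbers of districts in the blocks, and then the biconnected case is applied block by block.

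\smallskip\noindent\textbf{Our Results.}
We prove the theorem directly. Let $G$ be a connected graph with $n$ vertices and $m$ edges.
\begin{enumerate}
\item \textbf{Shrinkable Maps.} Any two shrinkable $k$-district maps of $G$ are joined by at most $18(k-1)(n-k)$ switches (Theorem~\ref{thm:main}). This implies the $O(kn)$ bounds of~\cite[Theorems~5 and~9]{A}, and it matches the lower bound $\Omega(k(n-k))$ of~\cite[Theorem~8]{A} even when $k$ is close to $n$.
\item \textbf{Connectedness.} We deduce the characterization of connected switch graphs and the $O(n+m)$-time test of~\cite[Theorem~17]{A} (Theorem~\ref{thm:char}).
\end{enumerate}
We assume only textbook facts about blocks. The hardness results of~\cite{A} are a separate matter, and we do not revisit them.

\smallskip\noindent\textbf{Related Previous Work.}
Shrinkability and its description by leaf blocks come from~\cite{A}. Section~\ref{sec:pre} reproves this material in terms of roots, and Section~\ref{ssec:char} is a condensed form of the corresponding deduction in~\cite{A}. The idea of shrinking a district and deleting it is also used there, for biconnected graphs.

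Our other tools come from work on spanning trees. By a lemma of Bondy and Lov\'asz~\cite{Lov}, the rooted spanning trees of a biconnected graph can be transformed into each other by reattaching leaves. Ziegler~\cite{Zie} showed that a quadratic number of steps suffices. An and Kleinberg~\cite{AK} proved a quadratic bound by sweeping through an $st$-numbering~\cite{LEC}, reattaching each vertex from a larger to a smaller neighbor. The two underlying trees, one increasing and one decreasing, go back to Itai and Rodeh~\cite{IR}. Claim~\ref{cl:cursor} below is the sweep of An and Kleinberg, applied to forests. We add two main observations. A shrunken district can absorb all the dead ends that its deletion would create, which makes induction possible in every graph (Lemma~\ref{lem:same}). Further, if the decreasing tree joins each vertex to its \textit{largest} smaller neighbor, then a root can travel along this tree during the sweep (Claim~\ref{cl:slide}).

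Later work on the connectedness of spaces of maps has concentrated on recombination moves and districts of restricted size; see, e.g.,~\cite{Recom,Can,EJV}. We are not aware of another proof of the theorem of~\cite{A}.

\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:pre} introduces root sets and relates them to shrinkability. Section~\ref{sec:conn} proves the two theorems, and Section~\ref{sec:con} closes with two questions.

\section{Preliminaries}
\label{sec:pre}

We identify a vertex set with the subgraph it induces, and write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$. Let $G$ be a graph with $n$ vertices. A \textbf{$k$-district map} partitions $V(G)$ into $k$ nonempty connected sets, its \textbf{districts}. Each of them has at most $n-k+1$ vertices. A \textbf{switch} transfers one vertex to another district in such a way that the result is again a $k$-district map. Switches are reversible, so they define an undirected graph $\Gamma_k(G)$ on the $k$-district maps. Distances between maps refer to this graph.

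A district $D$ is \textbf{shrinkable} if some sequence of $|D|-1$ switches reduces it to one vertex. A map is shrinkable if all its districts are, and $\Gamma'_k(G)$ denotes the subgraph of $\Gamma_k(G)$ induced by these maps.

\subsection{Leaf Blocks}

Let $G$ be connected. We call $G$ \textbf{biconnected} if it has no cut vertex. A \textbf{block} is a maximal biconnected subgraph, and a \textbf{leaf block} is a block $W$ that contains exactly one cut vertex $c_W$ of $G$. Its \textbf{interior} is $W^\circ=W-c_W$. The following standard facts can be read off the block tree.
\begin{enumerate}[label=(B\arabic*)]\itemsep 0pt
\item The interior $W^\circ$ is a component of $G-c_W$, and distinct leaf blocks have disjoint interiors.
\item If $c$ is a cut vertex, then every component of $G-c$ contains the interior of a leaf block.
\end{enumerate}

\subsection{Roots and Shrinkability}

A \textbf{root set} of a map consists of exactly one vertex from each district, its \textbf{root}. For a set $T\subseteq V(G)$, a \textbf{dead end} is a component of $G-c$, for some vertex $c$, that is disjoint from $T$. We call $T$ \textbf{good} in $G$ if there is no dead end. Clearly $V(G)$ is good, and so is every superset of a good set. In these definitions and in the next lemma, $G$ may be disconnected.

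\begin{lemma}\label{lem:peel}
Let $T$ be a good root set of a map, $D$ a district, and $c\in D$. If $K$ is a union of components of $D-c$ and $K\cap T=\emptyset$, then $K$ can be moved out of $D$ by $|K|$ switches. In particular, every district can be shrunk to its root.
\end{lemma}
\begin{proof}
Assume $K\neq\emptyset$. Call a set a \textbf{branch} if, for some $b\in D$, it is a component of $D-b$ disjoint from $T$. Take an inclusion-minimal branch $B\subseteq K$, with its vertex $b$. Since $B$ is not a dead end, some $v\in B$ has a neighbor outside $B+b$, and hence outside $D$. The set $D\setminus B$ is connected and contains the root of $D$. So if $D-v$ were disconnected, one of its components would be a branch inside $B-v$, contrary to minimality. Thus $v$ can be switched out of $D$. Now apply induction to $K-v$.
\end{proof}

\begin{lemma}\label{lem:stuck}
Let $G$ be connected. If a district contains distinct leaf blocks $W$ and $W'$, then it contains them after every sequence of switches.
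\end{lemma}
\begin{proof}
By (B1), the vertices of $W^\circ$ have no neighbor in another district, and $c_W$ separates $W^\circ$ from the interior of $W'$. So no vertex of $W$ can be switched, and the same holds for $W'$.
\end{proof}

\begin{lemma}\label{lem:equiv}
Let $G$ be connected and $k\geq2$. The following properties of a $k$-district map are equivalent, and they are preserved by switches:
\begin{enumerate}[label=\textup{(\roman*)}]\itemsep 0pt
\item the map is shrinkable;
\item no district contains two leaf blocks;
\item the map has a good root set.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:peel} gives (iii)$\Rightarrow$(i). Lemma~\ref{lem:stuck} gives (i)$\Rightarrow$(ii) and, as switches are reversible, shows that they preserve (ii).

Assume (ii). For each leaf block $W$, mark one vertex of $W^\circ$, if possible outside the district of $c_W$. The district of the marked vertex either lies inside $W^\circ$ or contains $W$. Hence no district has two marked vertices, and we can extend the marked vertices to a root set. If $c$ is a cut vertex, every component of $G-c$ contains a root by (B2). Otherwise, $G-c$ is connected and contains a root because $k\geq2$. This proves (iii).
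\end{proof}

\section{Connectedness}
\label{sec:conn}

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with $n$ vertices, and let $1\leq k\leq n$. Any two shrinkable $k$-district maps of $G$ are joined by a path in $\Gamma'_k(G)$ of length at most $18(k-1)(n-k)$.
\end{theorem}

We first connect maps that share a good root set. Next, we make the root set contain a fixed good set $L$. Finally, we move the remaining roots.

\subsection{Maps with the Same Roots}

\begin{lemma}\label{lem:same}
Let $T$ be a good set of $k\geq1$ vertices in a graph $G$ with $n$ vertices, not necessarily connected. Any two maps with root set $T$ are at distance at most $4(k-1)(n-k)$.
\end{lemma}
\begin{proof}
We use induction on $k$. Fix $t\in T$. If $k=1$, then $G-t$ has no component, so there is only one map. Let $k\geq 2$. In both maps, shrink the district of $t$ to $\{t\}$ by Lemma~\ref{lem:peel}. The maps now have a common district $C=\{t\}$, which we enlarge as follows.

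Suppose that $T-t$ is not good in $G-C$. Then, for some $c\notin C$, a component $K$ of $G-C-c$ is disjoint from $T$. Consider either map. Each vertex of $K$ is joined to its root by a path within its district. This path avoids $C$, so it contains $c$. Hence $K$ lies in the district $D$ of $c$, and it is a component of $D-c$. Move $K$ out of $D$ by Lemma~\ref{lem:peel}. Every vertex of $K$ joins the district of $t$, since all its neighbors lie in $K\cup C\cup\{c\}$. Doing this in both maps replaces the common district $C$ by $C\cup K$, and $T$ remains a root set.

Repeat until $T-t$ is good in $G-C$. In each map, we have spent at most $n-k$ switches on shrinking and at most $n-k$ on enlarging, for a total of at most $4(n-k)$. The graph $G-C$ has $k-1$ roots and at most $n-k$ other vertices, and its switches are also switches in $G$. By induction, $4(k-2)(n-k)$ further switches suffice.
\end{proof}

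\subsection{Prescribing Roots}

Until the end of the proof of Theorem~\ref{thm:main}, let $G$ be connected and $2\leq k<n$. Fix an inclusion-minimal good set $L\subseteq V(G)$; it is nonempty since $n\geq 2$.

\begin{lemma}\label{lem:prescribe}
Every shrinkable $k$-district map is at distance at most $(k-1)(n-k)$ from a map with a root set that contains $L$.
\end{lemma}
\begin{proof}
For each $x\in L$, the set $L-x$ has a dead end, which must contain $x$. Thus there is a vertex $c_x\neq x$ that lies on every path from $x$ to $L-x$, possibly as its last vertex.

Suppose that a district $D$ contains at least two vertices of $L$. Shrink $D$, but stop as soon as some $x\in L$ has left it. This takes at most $n-k$ switches. Just before the last switch, $D$ contained a path from $x$ to $L-x$, so $c_x$ is still in $D$. The new district of $x$ therefore avoids $c_x$, and contains no other vertex of $L$. Hence the number of districts that meet $L$ has increased. The map is still shrinkable by Lemma~\ref{lem:equiv}, so we can repeat. After at most $k-1$ rounds, the vertices of $L$ lie in distinct districts, and $L$ extends to a root set.
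\end{proof}

\subsection{Sliding Roots}

We need a version of $st$-numbering~\cite{LEC}, which follows from Lemma~\ref{lem:peel}.

\begin{lemma}\label{lem:number}
The vertices of $G$ can be numbered $1,\ldots,n$ so that $1\in L$, every vertex other than $1$ has a smaller neighbor, and every vertex outside $L$ has a larger neighbor.
\end{lemma}
\begin{proof}
Choose $s\in L$, and obtain $G^+$ by adding a vertex $z$ whose neighborhood is $L$. Since $G$ is connected and $L$ is good, deleting any one vertex leaves $G^+$ connected. So $\{s\}$ and its complement form a map of $G^+$ with good root set $\{s,z\}$. Shrink the second district to $z$. Give $s$ the number $1$, and number the other vertices of $G$ in the order in which they move. A vertex that moves has a neighbor in the district it enters, which is smaller. It also has a neighbor in the district it leaves, which is larger or equal to $z$.
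\end{proof}

Identify the vertices with their numbers. Let $Z\subseteq L$ be the set of vertices with no larger neighbor; note that $1\notin Z$. For $v\notin Z$, let $p(v)$ be any larger neighbor of $v$. For $v\neq1$, let $q(v)$ be the \textit{largest} of its smaller neighbors. The edges $vq(v)$ form a spanning tree $Q$ of $G$.

Let $T\supseteq Z$ be a set of $k$ vertices, and let $i\in\{1,\ldots,n\}$ be a number, the \textbf{cursor}. Provided that $1\in T$ or $i=1$, draw an arrow from every $v\notin T$ to
\[
q(v)\quad\text{if } v<i,\qquad\qquad p(v)\quad\text{if } v\geq i.
\]
A walk along arrows is monotone, so it ends in $T$. Grouping the vertices by where their walks end defines a $k$-district map $\Pi(T,i)$ with root set $T$. The next two claims show how to move the cursor and how to \textbf{slide} a root across an edge of $Q$.

\begin{claim}\label{cl:cursor}
Let $1\in T$ and $i<n$. The maps $\Pi(T,i)$ and $\Pi(T,i+1)$ are at distance at most $1$, and they are equal if $i\in T$.
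\end{claim}
\begin{proof}
Only the arrow from $i$, if there is one, changes. In neither map does an arrow end at $i$, so no other vertex changes its district.
\end{proof}

\begin{claim}\label{cl:slide}
Let $u=q(w)$, and let $S$ be a set of $k-1$ vertices other than $u$ and $w$. If $\Pi(S+u,u)$ and $\Pi(S+w,u)$ are both defined, then they are at distance at most $2$.
\end{claim}
\begin{proof}
The arrows from the vertices $v\notin\{u,w\}$ are the same in both maps. None of them ends at $u$, as the cursor is $u$. None ends at $w$, as $v$ would then be a neighbor of $w$ with $q(w)<v<w$. Thus these arrows partition $V(G)\setminus\{u,w\}$ into $k-1$ connected sets. Together with $\{u,w\}$, they form a $k$-district map. From this map, we obtain $\Pi(S+u,u)$ by switching $w$ to the district of $p(w)$. We obtain $\Pi(S+w,u)$ by switching $u$ to the district of $p(u)$, or by doing nothing if $p(u)=w$.
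\end{proof}

\begin{lemma}\label{lem:slide}
If $T$ and $T'$ are sets of $k$ vertices that contain $Z+1$, then $\Pi(T,n)$ and $\Pi(T',n)$ are at distance at most $4(k-1)(n-k+1)$.
\end{lemma}
\begin{proof}
Assume $T\neq T'$. Let $b$ be the largest vertex in exactly one of the two sets; by symmetry, $b\in T'\setminus T$. Among the vertices of $T\setminus(Z+1)$ smaller than $b$, let $a$ be closest to $b$ in $Q$. (Every vertex of $T\setminus T'$ is a candidate.) Let $P$ be the path from $a$ to $b$ in $Q$. No vertex has two smaller neighbors in $Q$, so $P$ decreases to its smallest vertex, possibly $a$, and then increases. Its inner vertices are thus smaller than $b$ and not in $Z$. By the choice of $a$, the path $P$ meets $T$ only in $a$ and possibly in $1$.

Starting from $\Pi(T,n)$, carry the root at $a$ along $P$ to $b$. For each edge in turn, bring the cursor to its smaller endpoint by Claim~\ref{cl:cursor}, and slide the root across it by Claim~\ref{cl:slide}. There is one exception. If $P$ has consecutive vertices $x,1,y$, then, with the cursor at $1$, first slide the root at $1$ to $y$, and then the root at $x$ to $1$. At the end, return the cursor to $n$. The vertices of $Z$ are always roots, and $1$ is a root except between the two exceptional slides, when the cursor is $1$. So all these maps are defined, and we arrive at $\Pi(T-a+b,n)$.

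\smallskip\noindent\textbf{Analysis.}
The cursor goes down once and up once. Whenever it moves, all $k-1$ vertices of $T-a$ are roots, so each direction costs at most $n-k+1$ switches. The path $P$ has at most $n-k+2$ vertices, so the slides cost at most $2(n-k+1)$. This round therefore takes at most $4(n-k+1)$ switches.

Replace $T$ by $T-a+b$, and repeat until the sets are equal. Each round puts its vertex $b\neq1$ into both sets, and later rounds add and remove only smaller vertices. Hence there are at most $k-1$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\in\{1,n\}$, there is only one map, so let $2\leq k<n$. By Lemma~\ref{lem:prescribe}, take the two given maps to maps with root sets $T,T'\supseteq L$. These sets are good and contain $Z+1$. Lemma~\ref{lem:same} takes the maps on to $\Pi(T,n)$ and $\Pi(T',n)$, and Lemma~\ref{lem:slide} joins these two. The number of switches is at most
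\[
2(1+4)(k-1)(n-k)+4(k-1)(n-k+1)\leq 18(k-1)(n-k).
\]
All maps along the way are shrinkable by Lemma~\ref{lem:equiv}.
\end{proof}

\subsection{Characterizing Connected Switch Graphs}
\label{ssec:char}

If $G$ is connected but not biconnected, let $M$ be the smallest size of a connected vertex set that contains two leaf blocks. Equivalently, $M$ is the minimum of $|W|+|W'|+\operatorname{dist}_G(c_W,c_{W'})-1$ over all pairs of distinct leaf blocks $W,W'$.

\begin{theorem}\label{thm:char}
Let $G$ be a connected graph with $n$ vertices and $m$ edges, and let $1\leq k\leq n$. Then $\Gamma_k(G)$ is connected if and only if $k=1$, or $G$ is biconnected, or $M\geq n-k+2$. This condition can be tested in $O(n+m)$ time. When it holds, the diameter of $\Gamma_k(G)$ is at most $18(k-1)(n-k)$.
\end{theorem}
\begin{proof}
Assume $k\geq2$. If $G$ is biconnected or $M\geq n-k+2$, then no district can contain two leaf blocks. All maps are shrinkable by Lemma~\ref{lem:equiv}, and Theorem~\ref{thm:main} applies.

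Otherwise, two leaf blocks $W$ and $W'$ lie in a connected set of at most $n-k+1$ vertices. Grow it to a connected set of exactly this size, and make all other vertices singleton districts. For a second map, start with the two districts $W^\circ$ and $V(G)\setminus W^\circ$, and repeatedly split off a leaf of a spanning tree of a nonsingleton district until there are $k$ districts. No district of the second map contains $W$. By Lemma~\ref{lem:stuck}, it cannot be reached from the first.

For the test, find the blocks in $O(n+m)$ time~\cite{HT}. If there is a cut vertex, replace each leaf block $W$ by a path with $|W|$ vertices starting at $c_W$, and call its other end a \textbf{tip}. The least distance between two tips is $M-1$. One breadth-first search from all tips finds, for each vertex $v$, a nearest tip $f(v)$ and its distance $d(v)$. Then
\[
M-1=\min\{d(u)+d(v)+1 : uv\text{ is an edge and } f(u)\neq f(v)\}.
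\]
Indeed, each term is the length of a walk between distinct tips. Conversely, $f$ changes across some edge of a shortest path between two closest tips, and the term of that edge is at most the length of the path.
\end{proof}

\section{Conclusion}
\label{sec:con}

Choosing roots splits the reconfiguration of district maps into two tasks: reshaping districts around fixed roots, and moving roots within one convenient family of maps. Each takes $O(k(n-k))$ switches, and every step of the proof can be carried out in polynomial time.

We have optimized neither the running time nor the constant. Can the sequence in Theorem~\ref{thm:main} be computed in $O(km)$ time, the bound given in~\cite{A} for biconnected graphs? What is the smallest constant that can replace $18$?

\end{document}
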